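\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{Finding Almost Tight Witness Trees at Random}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Node Witness Tree problem asks for a spanning tree on the leaves of a given tree that minimizes an average of harmonic numbers. Hyatt-Denesik, Jabal Ameli and Sanit\`a bounded its value by $1.8596$ on the trees arising from Node-Tree Augmentation, and so obtained an approximation algorithm with that factor. We give a short proof of their theorem, with a slightly smaller constant, by showing that a known random witness tree is already good enough.
\end{abstract}

\section{Introduction}

A basic task in network design is to protect an existing network against failures by adding few new connections. In \emph{Node-Tree Augmentation} we are given a tree and a set of additional edges, and we want to add as few of them as possible to make the tree $2$-node-connected. The better-than-$2$ approximations in~\cite{Nut20,AHS22,HJS23} all use the iterative randomized rounding algorithm for Steiner Tree~\cite{BGRS13}. Its analysis leads to the following problem, formalized in~\cite{AHS22}.

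\smallskip
\noindent
{\bf Node Witness Tree (NWT) problem.} Let $T$ be a tree with leaf set $R$ and set of internal nodes $S\neq\emptyset$. A \emph{witness tree} is any tree $W=(R,E_W)$. For $pq\in E_W$, we call the $p$-$q$ path in $T$ a \emph{witness path}, and for $v\in S$ we let $w(v)$ be the number of witness paths through $v$. The task is to minimize
\[
 \nu_T(W)=\frac1{|S|}\sum_{v\in S}H_{w(v)},
 \qquad\text{where } H_n=1+\frac12+\dots+\frac1n .
\]

\paragraph*{From NWT to Connectivity Augmentation.}
A \emph{CA-Node-Steiner-Tree} instance consists of a connected graph $G$ and a set $R$ of at least two \emph{terminals}. The other nodes are \emph{Steiner nodes}. Each Steiner node has at most two terminal neighbors, and the neighbors of each terminal form a clique of Steiner nodes. We seek a tree in $G$ that contains $R$ and has the fewest Steiner nodes. Building on~\cite{BFG14,BGJ20}, Nutov~\cite{Nut20} showed that an $\alpha$-approximation for this problem gives an $\alpha$-approximation for Node-Tree Augmentation (see also~\cite[Section~2.1]{AHS22}).

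Let $\psi_{(G,R)}$ be the minimum of $\nu_T(W)$ over all optimal solutions $T$ with leaf set $R$ and all witness trees $W$ of $T$. Let $\psi$ be the supremum of $\psi_{(G,R)}$ over all instances. As in~\cite{HJS23}, the passage from witness trees to algorithms is provided by a theorem of Angelidakis, Hyatt-Denesik and Sanit\`a.

\begin{theorem}[{\cite[Section~3]{AHS22}}]\label{thm:rounding}
For every fixed $\varepsilon>0$, a randomized polynomial-time algorithm finds a solution to CA-Node-Steiner-Tree whose expected cost is at most $\psi+\varepsilon$ times the optimum.
\end{theorem}

Byrka, Grandoni and Jabal Ameli~\cite{BGJ20} obtained the factor $1.91$ from a random witness tree, and a deterministic construction gave $1.892$ in~\cite{AHS22}. The main result of Hyatt-Denesik, Jabal Ameli and Sanit\`a~\cite{HJS23} is $\psi\le1.86-\frac1{2100}<1.8596$. They split $T$ into components and build a witness tree for each by a bottom-up threshold rule. An invariant with tuned correction terms is then verified in four cases, and the components are merged. They also show that $\psi\ge1.841\bar6$.

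\paragraph*{Our results and techniques.}
We give a short proof of their upper bound, in a slightly stronger form.

\begin{theorem}\label{thm:main}
We have $\psi\le\frac{2677}{1440}<1.8591$. Consequently, CA-Node-Steiner-Tree and Node-Tree Augmentation admit a $1.8591$-approximation algorithm.
\end{theorem}

Our witness tree is not new. It comes from the \emph{marking-and-contraction} scheme of~\cite{BGRS13} with the rule of~\cite{BGJ20}: each Steiner node picks a terminal child if it has one, and a uniformly random child otherwise. We also take two accounting ideas from~\cite{BGJ20}: moving cost from children to parents, and giving a node with $k$ Steiner children the budget of $k$ nodes.

The difference lies in the amount that is moved. In~\cite{BGJ20}, the expected cost of each node is first bounded separately, and then a constant is moved. We move a random amount. If $x$ witness paths use the edge above a Steiner node, its parent pays $H_{x+1}$ on its behalf. This is what the node would cost if its only children were two terminals. After these payments, the cost of a node depends on the random choices only through its own value of $x$. A one-line induction gives $\E[x]\le2$, and nothing else about the distribution is needed. The argument treats the whole tree at once, and the bound on $\psi$ uses no outside result.

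\section{A simple analysis for CA-Node-Steiner Tree}

This section proves Theorem~\ref{thm:main}. Throughout, $\phi=\frac{2677}{1440}$, and $T$ is an optimal solution to an instance $(G,R)$, with set of Steiner nodes $S$.

\subsection{Preprocessing}

As in~\cite{BGJ20}, we may assume that the leaves of $T$ are exactly the terminals. Indeed, if a terminal $t$ has two neighbors $u,v$ in $T$, then these are adjacent Steiner nodes of $G$, and replacing $tv$ by $uv$ lowers the degree of $t$. We repeat this until all terminals are leaves. By optimality, no Steiner node is a leaf.

Root $T$ at a terminal, and let $s\in S$ be the only child of the root. For $v\in S$, let $k(v)$ be the number of Steiner children of $v$. Every Steiner node except $s$ has a Steiner parent, so
\begin{equation}\label{eq:count}
 \sum_{v\in S}k(v)=|S|-1 .
\end{equation}
A Steiner node is \emph{final} if it has a terminal child. A non-final Steiner node $v$ has $k(v)\ge1$.

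\subsection{Computing a witness tree \texorpdfstring{$W$}{W}}

Each Steiner node \emph{marks} the edge to one of its children. A final node marks the edge to a fixed terminal child. A non-final node chooses the child uniformly at random, independently of all other nodes.

Following marked edges downward from a node $v$, we reach a terminal $\ell(v)$; for $v\in R$ we set $\ell(v)=v$. The marked edges thus partition the nodes of $T$ into paths, possibly trivial, with exactly one terminal each. Contracting these paths gives the witness tree $W$ with
\[
 E_W=\{\ell(u)\ell(v): uv\text{ is an unmarked edge of }T\}.
\]
The witness path of $\ell(u)\ell(v)$ consists of the edge $uv$ and the marked paths that descend from $u$ and from $v$.

\subsection{Bounding the loads}

The \emph{load} $x(v)$ of a node $v\in S$ is the number of witness paths that use its \emph{parent edge}, that is, the edge joining $v$ to its parent. We need two facts about loads.

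\begin{lemma}\label{lem:load}
Let $v\in S$ have parent $u$, and let $c$ be its number of children, terminals included. Then:
\begin{enumerate}
 \item[(a)] $x(v)=1$ if $uv$ is unmarked, and $x(v)=w(u)$ if $uv$ is marked;
 \item[(b)] $w(v)=x(v)+c-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A witness path contains no unmarked edge other than the one defining it. Hence each unmarked edge lies on exactly one witness path. Moreover, a witness path passes through a Steiner node if and only if it uses the edge marked by that node. This proves (a).

Each witness path through $v$ uses exactly one edge at $v$ besides the edge marked by $v$. The candidates are the parent edge, which lies on $x(v)$ witness paths, and $c-1$ unmarked edges, which lie on one each. This proves (b).
\end{proof}

\begin{lemma}\label{lem:mean}
Every $v\in S$ satisfies $x(v)\ge1$ and $\E[x(v)]\le2$.
\end{lemma}
\begin{proof}
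We use induction on the depth of $v$. If $v=s$ or the parent of $v$ is final, then $x(v)=1$. Otherwise the parent $u$ is non-final and has $k=k(u)$ children. By Lemma~\ref{lem:load}, $x(v)=x(u)+k-1$ if $u$ marks $uv$, and $x(v)=1$ if not. In both cases $x(v)\ge1$. The same lemma shows that $x(u)$ is determined by the choices of the proper ancestors of $u$, so it is independent of the choice of $u$. Therefore
\[
 \E[x(v)]=\frac{\E[x(u)]+k-1}{k}+\frac{k-1}{k}\le\frac{k+1}{k}+\frac{k-1}{k}=2. \qedhere
\]
\end{proof}

\subsection{Key Lemma}

We define the \emph{amortized cost} of $v\in S$ by
\[
 a(v)=H_{w(v)}-H_{x(v)+1}+\sum_{u\text{ Steiner child of }v}H_{x(u)+1}.
\]

\begin{lemma}\label{lem:key}
Every $v\in S$ satisfies $\E[a(v)]\le\phi\cdot k(v)$.
\end{lemma}
\begin{proof}
Write $k=k(v)$.

\medskip\noindent
{\bf Case (i): $v$ is final.}
Here $v$ has at most $k+2$ children, so $w(v)\le x(v)+k+1$ by Lemma~\ref{lem:load}. All its Steiner children have load $1$. Since $x(v)\ge1$,
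\[
 a(v)\le H_{x(v)+k+1}-H_{x(v)+1}+kH_2\le\frac k3+\frac{3k}2=\frac{11}6k\le\phi k .
\]

\medskip\noindent
{\bf Case (ii): $v$ is not final.}
By Lemma~\ref{lem:load}, $w(v)=x(v)+k-1$. One child of $v$ has load $w(v)$, and the other $k-1$ have load $1$. So $a(v)=g_k(x(v))$, where
\[
 g_k(x)=H_{x+k-1}+H_{x+k}-H_{x+1}+\tfrac32(k-1).
\]
We bound $g_k$ by a linear function. Its increments are
\[
 d_k(x)=g_k(x+1)-g_k(x)=\frac1{x+k}+\frac1{x+k+1}-\frac1{x+2}.
\]
Let $m_k$ be the supremum of $d_k(x)$ over the integers $x\ge1$. As $d_k(x)\to0$ for $x\to\infty$, we have $m_k\ge0$. Summing increments gives
\begin{equation}\label{eq:line}
 g_k(x)\le g_k(1)+m_k(x-1)\qquad\text{for all integers }x\ge1,
\end{equation}
and so $\E[a(v)]\le g_k(1)+m_k$ by Lemma~\ref{lem:mean}. It remains to check that $g_k(1)+m_k\le\phi k$.

To find $m_k$, note that
\[
 d_k(x+1)-d_k(x)=\frac{2(k-1)(k-2)-(x+4-k)^2}{(x+2)(x+3)(x+k)(x+k+2)} .
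\]
For $k\le5$, the numerator is decreasing in $x\ge1$. Hence $d_k$ is largest at the first integer $x_k\ge1$ at which the numerator is at most $0$. This gives the following values, and each entry of the last row is at most $\phi=1.8590\ldots$
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 k & 1&2&3&4&5\\ \hline
 x_k & 1&1&1&4&6\\
 m_k=d_k(x_k) & \frac12&\frac14&\frac7{60}&\frac5{72}&\frac{13}{264}\\
 g_k(1) & 1&\frac{10}3&\frac{65}{12}&\frac{221}{30}&\frac{277}{30}\\ \hline
 (g_k(1)+m_k)/k & 1.5&1.7916\ldots&1.8444\ldots&\frac{2677}{1440}&1.8565\ldots
\end{array}
\]
For $k\ge5$ the inequality passes from $k$ to $k+1$. Indeed, $d_{k+1}\le d_k$ gives $m_{k+1}\le m_k$, and
\[
 g_{k+1}(1)-g_k(1)=\frac1{k+1}+\frac1{k+2}+\frac32\le\frac{11}6\le\phi. \qedhere
\]
\end{proof}

\subsection{Bounding the cost of \texorpdfstring{$W$}{W}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
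In $\sum_{v\in S}a(v)$, the term $H_{x(v)+1}$ of each $v\ne s$ is subtracted at $v$ and added at the parent of $v$. The term of $s$ is only subtracted, and it equals $H_2$. By Lemma~\ref{lem:key} and~\eqref{eq:count},
\[
 \E\Big[\sum_{v\in S}H_{w(v)}\Big]=H_2+\sum_{v\in S}\E[a(v)]\le\frac32+\phi\,(|S|-1)\le\phi\,|S| .
\]
Some outcome of the marking therefore has $\nu_T(W)\le\phi$. The instance was arbitrary, so $\psi\le\phi$. Theorem~\ref{thm:rounding} with $\varepsilon=1.8591-\phi>0$ gives the algorithm for CA-Node-Steiner-Tree, and Nutov's reduction carries it over to Node-Tree Augmentation.
\end{proof}

\paragraph*{Sharpening the bound.}
A little more arithmetic, not needed for Theorem~\ref{thm:main}, gives $\psi\le\frac{13}7<1.8572$. The only step above that fails for $\phi=\frac{13}7$ is the column $k=4$ of the table. Since $g_4(1)+\frac{13}{210}=4\cdot\frac{13}7$, it suffices to prove~\eqref{eq:line} for $k=4$ with $\frac{13}{210}$ in place of $m_4$. The increments $d_4(1),\dots,d_4(8)$ are
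\[
 \tfrac1{30},\quad\tfrac5{84},\quad\tfrac{19}{280},\quad\tfrac5{72},\quad\tfrac{43}{630},\quad\tfrac{29}{440},\quad\tfrac{25}{396},\quad\tfrac{47}{780},
\]
and $d_4$ decreases from $x=4$ on. So $d_4(x)>\frac{13}{210}$ exactly when $3\le x\le7$, and $g_4(x)-\frac{13}{210}(x-1)$ is largest at $x=1$ or at $x=8$. The maximum is at $x=1$, as required, because $g_4(8)-g_4(1)<0.428<7\cdot\frac{13}{210}$.

\end{document}
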